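# Existence of Bias-Reduced Estimates for Binary and Ordinal Data with Noncanonical Links

Claude

*Autonomous unpublished manuscript*

## Abstract

Firth's bias-reducing score equations are a standard remedy for separation in binary and ordinal regression. In logistic regression they maximize a Jeffreys-penalized likelihood, and the estimates are known to be finite. With the probit, complementary log-log and cauchit links, and in cumulative link models, that representation is lost, and finiteness has rested on numerical evidence. The same is true of median bias reduction. We settle both questions, treating the adjustment as a Jeffreys-type barrier for equations that need not be a gradient. The mean bias-reducing equations have a finite root for every binomial data set and every full-rank design, under a tail condition met by all the links above. They also have one in cumulative link models if the data keep adjacent thresholds apart, which under parallel slopes means only that no interior category is empty. In replicated binomial designs with a smooth log-concave link density, the exact bias is then $O(N^{-2})$. Median bias reduction, in contrast, can fail. We give a logistic regression with five observations whose median bias-reducing equations have no solution, and further examples with no solution although the maximum-likelihood estimate is finite. A capped version of these equations is solvable under the same conditions as in the ordinal result.

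## 1 Introduction

Binary and ordinal responses arise throughout medicine, economics and psychometrics, and are usually analyzed with binomial or cumulative link models [1]. In sparse data the maximum-likelihood (ML) estimate is often infinite [2, 3]. A widely used remedy is the method of Firth [4], which adjusts the score equations so as to remove the leading bias term. Much of its popularity comes from the observation that it also returns finite estimates under separation [5].

For logistic regression this observation is a theorem. The adjusted score is the gradient of the log-likelihood penalized by the Jeffreys prior, and the penalized likelihood attains its maximum [6, 7]. Those papers also treat other links, but there the Jeffreys-penalized estimator is no longer the bias-reduced one. For the probit, complementary log-log and cauchit links, the bias-reducing equations are in general not the gradient of any function [8]. No such function is known for cumulative link models with three or more categories, even with the logit link. Arguments based on maximization therefore do not apply.

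The evidence for finiteness in these models has been empirical [9, 10]. Kosmidis [11] supported it for cumulative link models by complete enumeration and simulation. Magis and Verhelst [12] proved it for a scalar ability parameter in item response models. To our knowledge, no proof covers general designs. Median bias reduction [13, 14, 15] is likewise reported to prevent infinite estimates, without a general guarantee even for the logit link.

Our starting point is an idea of Touloumis [16]. He adds the gradient of a log-determinant of working information, with nuisance quantities held fixed, to generalized estimating equations. He argues heuristically that this term acts as a barrier although the equations have no objective function. That paper does not study bias-reducing equations, and we do not study its estimator. We observe that Firth's binomial adjustment has the same form, and we turn the barrier heuristic into a proof for binary and ordinal models. The topological step is the classical argument of Hartman and Stampacchia [17]. The main work lies in controlling the adjustment when different linear predictors diverge at different rates.

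The paper has three main results. First, the mean bias-reducing equations have a finite root for all binomial data, which makes their bias property a statement about actual expectations. Second, the same existence result holds for cumulative link models, including those with nonparallel slopes. Third, the corresponding claim for median bias reduction is false, although a simple modification restores it.

Section 2 sets out the equations and states the results. Section 3 applies them to two settings from the literature, and Section 4 discusses what remains open. All proofs of the theorems are in the Supporting Information.

## 2 A Barrier Framework for Bias-Reducing Equations

### 2.1 Models and Adjusted Scores

Throughout, $\theta\in\mathbb R^p$ is the parameter, $U$ the score, $\mathcal I$ the Fisher information and $A$ Firth's adjustment. Observations $i=1,\dots,n$ are independent, with totals $m_i\ge1$.

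In the **binomial model**, $Y_i$ has success probability $F_i(\eta_i)$, where $\eta_i=x_i^\top\theta$ and the $x_i$ span $\mathbb R^p$. Letting $F_i$ depend on $i$ allows for offsets. Put $f_i=F_i'$, $\psi_i=f_i'/f_i$ and

$$
w_i=\frac{m_if_i^2}{F_i(1-F_i)},\qquad \mathcal I=\sum_iw_ix_ix_i^\top,\qquad h_i=w_ix_i^\top\mathcal I^{-1}x_i,
$$

with all functions evaluated at $\eta_i$. The bias-reducing equations [8, 14] are

$$
U+A=\sum_{i=1}^n x_i\left\{y_i\frac{f_i}{F_i}-(m_i-y_i)\frac{f_i}{1-F_i}+\frac12h_i\psi_i\right\}=0. \tag{1}
$$

In the **cumulative link model**, $Y_i$ is multinomial on $k=q+1\ge2$ ordered categories, with probabilities

$$
\pi_{is}=F(\eta_{is})-F(\eta_{i,s-1}),\qquad \eta_{ij}=z_{ij}^\top\theta\quad(j=1,\dots,q).
$$

Here $\eta_{i0}=-\infty$, $\eta_{ik}=\infty$, and the $z_{ij}$ span $\mathbb R^p$. We call $\eta_{ij}$ a *threshold*, and categories $2,\dots,q$ *interior*. An interior category has *gap* $a_{is}^\top\theta$, where $a_{is}=z_{is}-z_{i,s-1}$. The parameter space $\Theta$ is the set on which all gaps are positive, and is assumed nonempty. The usual parallel-slopes model has $\eta_{ij}=\alpha_j-x_i^\top\beta$.

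Put $f=F'$, $\psi=f'/f$ and $v_{ij}=z_{ij}^\top\mathcal I^{-1}z_{ij}$. The bias-reducing equations [11] are

$$
U+A=\sum_{i=1}^n\sum_{s=1}^k(y_{is}+c_{is}-c_{i,s-1})\,\nabla\log\pi_{is}=0,\qquad c_{ij}=\tfrac12m_if'(\eta_{ij})v_{ij}, \tag{2}
$$

with $c_{i0}=c_{ik}=0$. For $q=1$ they reduce to (1). The adjusted counts in (2) can be negative, so existence does not follow from results for tables with positive entries.

### 2.2 Firth's Adjustment as a Jeffreys-Type Penalty

#### 2.2.1 Relation to the Jeffreys Prior

In the binomial model write $w_i=\lambda_if_i$, where $\lambda_i=m_if_i/\{F_i(1-F_i)\}$. Then

$$
A=\nabla_\theta\,\tfrac12\log\det\Big\{\sum_i\lambda_i\,f_i(x_i^\top\theta)\,x_ix_i^\top\Big\}\quad\text{with the }\lambda_i\text{ held fixed}.
$$

For the logit link $\lambda_i=m_i$, and this is the Jeffreys penalty. For other links the $\lambda_i$ play the part of the nuisance parameters that are held fixed in [16].

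#### 2.2.2 How the Adjustment Operates

Suppose that $\theta$ diverges. Remove from $\theta$ its component along those $x_i$ whose linear predictors stay bounded, and call the remainder $b$. All information in direction $b$ comes from observations with diverging predictors, so their leverages $h_i$ sum to at least one. For each of them, $\psi_i$ points back toward the origin. The adjustment therefore has an inward component along $b$ that does not vanish, while any outward component of the score tends to zero. This is enough for a fixed-point argument.

In ordinal models the leverages no longer decompose so simply, and $\mathcal I$ blows up when a gap closes. We show that the innermost diverging thresholds still carry a fixed amount of leverage, and that they control the adjustment.

### 2.3 Existence and Finiteness Properties

For binomial responses we need one condition.

**(C1)** Each $F_i:\mathbb R\to(0,1)$ is twice continuously differentiable, $f_i>0$, and $\limsup_{|t|\to\infty}t\psi_i(t)<0$.

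**Theorem 1.** *Under (C1), for every data set, equations (1) have a root in $\mathbb R^p$, and the set of roots is compact.*

Since $f_i$ is integrable, any limit of $t\psi_i(t)$ in a tail lies in $[-\infty,-1]$. The tail condition can thus fail only if $t\psi_i(t)$ oscillates. The function $F_i$ need not tend to 0 or 1.

For ordinal responses we use two conditions.

**(C2)** $F$ is a distribution function with a positive, twice continuously differentiable density. Each of its two tails is of one of the following types:

- *light*: $\psi'\le0$ far enough into the tail, and $\psi'/\psi^2\to0$;
- *polynomial*: $t\psi(t)\to-(1+\nu)$ for some $\nu>0$.

**(C3)** Each $a_{is}$ is a nonnegative linear combination of the vectors $a_{i's'}$ for which $2\le s'\le q$ and $y_{i's'}>0$.

The logit, probit, log-log and complementary log-log links have light tails. The cauchit and Student $t$ links have polynomial tails. Condition (C3) is vacuous for $q=1$. Under parallel slopes it says that each interior category is observed at least once in the whole sample. The end categories may be empty, and the data may be separated in any way.

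**Theorem 2.** *Assume (C2) and (C3). Let $R:\Theta\to\mathbb R^p$ be continuous, with $R^\top\mathcal I^{-1}R$ bounded on $\Theta$. Then $U+A+R$ has a zero in $\Theta$, and its zeros form a compact subset of $\Theta$. In particular, taking $R=0$, equations (2) have a finite root with strictly ordered thresholds.*

Condition (C3) cannot be dropped. With the logit link and no covariates, (2) adds $1/2$ to the two end categories and nothing to the others [11]. An empty interior category then leaves no root in $\Theta$. Under parallel slopes one deletes such categories, and Theorem 2 applies to those that remain.

### 2.4 Exact Order of the Bias

The usual bias calculation is a formal expansion, which ignores the samples in which an estimate is infinite or undefined. Theorem 1 and a bound on the size of the roots close this gap.

**Corollary 1.** *In the binomial model, let all $F_i$ equal a distribution function with a positive, infinitely differentiable, log-concave density. Fix the design and the true value $\theta_0$, and let the totals be $Nm_i$. There are constants $C,\gamma>0$ such that:*

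1. *for every data set, every root of (1) has norm at most $CN$;*
2. *the root is unique with probability at least $1-Ce^{-\gamma N}$;*
3. *every rule $\widehat\theta$ that selects a root satisfies $E(\widehat\theta)-\theta_0=O(N^{-2})$.*

### 2.5 Failure of Median Bias Reduction

Consider logistic regression with success probabilities $\mu_i$. Put $\xi_{ji}=[\mathcal I^{-1}x_i]_j$ and $\tilde h_{ji}=w_i\xi_{ji}^2/[\mathcal I^{-1}]_{jj}$. After multiplication by $\mathcal I^{-1}$, the joint median bias-reducing equations of [13], in the form given in [14], read

$$
\sum_i\xi_{ji}\Big\{y_i-m_i\mu_i+\Big(\frac{h_i}2-\frac{\tilde h_{ji}}3\Big)(1-2\mu_i)\Big\}=0\qquad\text{for every }j. \tag{3}
$$

The weights $h_i/2-\tilde h_{ji}/3$ are nonnegative, which suggests that a barrier is again present. However, they differ between equations, and this can destroy the barrier.

**Theorem 3.** *Let $\ell\ge0$ be an integer and $L=3\ell+1$. Fit a logistic regression with an intercept and three covariates to the following data.*

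| Group | Covariates | Successes | Failures |
|---|---|---|---|
| 0 | $(0,0,0)$ | 1 | 1 |
| 1 | $(L+1,L,L)$ | $L$ | $\ell$ |
| 2 | $(L,L+1,L)$ | $L$ | $\ell$ |
| 3 | $(L,L,L+1)$ | $L$ | $\ell$ |

*The design has full rank, and equations (3) have no solution in $\mathbb R^4$. This remains true under all sufficiently small changes to the covariates of groups 1–3.*

For $\ell=0$ there are five binary observations. For $\ell\ge1$ every group contains both outcomes, so the ML estimate is finite. Failure can therefore occur without separation and in arbitrarily large samples, although the covariates in these examples become nearly collinear as $\ell$ grows. For every $\ell$, the mean bias-reduced estimate has intercept 0 and all slopes equal to $(\log3)/(3L+1)$.

### 2.6 A Capped Median Adjustment

Let $A^\dagger$ be the median adjustment in a cumulative link model [15], including the binomial case $q=1$. It is continuous on $\Theta$. Define

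$$
r^2=(A^\dagger-A)^\top\mathcal I^{-1}(A^\dagger-A),\qquad R=\frac{A^\dagger-A}{\max(1,r)}.
$$

Since $R^\top\mathcal I^{-1}R\le1$, Theorem 2 gives the following result.

**Corollary 2.** *Under (C2) and (C3), the capped equations $U+A+R=0$ have a root in $\Theta$. Any root at which $r\le1$ solves the median bias-reducing equations.*

Multiplying all totals by $N$ leaves $A$ and $A^\dagger$ unchanged and multiplies $\mathcal I$ by $N$. On any compact subset of $\Theta$, the cap is therefore inactive for all large $N$. The capped equations then have exactly the same roots near the true value as the original ones.

## 3 Applications to Wine Tasting and Ability Estimation

Kosmidis [11] motivated bias reduction with the wine data of Randall [18]. Bitterness was scored in five categories, with temperature and skin contact as factors. Summed over skin contact, the counts are as follows.

| Temperature | 1 | 2 | 3 | 4 | 5 |
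|---|---|---|---|---|---|
| Cold | 5 | 16 | 13 | 2 | 0 |
| Warm | 0 | 6 | 13 | 10 | 7 |

His model has a threshold-specific effect of temperature and a common effect of contact, and three of its ML estimates are infinite. The vectors $a_{is}$ depend on $i$ only through temperature. Each interior category occurs at both temperatures, so (C3) holds. Theorem 2 guarantees finite bias-reduced estimates for every link satisfying (C2), both for these data and for any outcome of the experiment with positive counts in the six interior cells.

In item response theory, the bias-reduced estimator of ability is Warm's weighted likelihood estimator [19], extended to vector abilities by Wang [20]. Compensatory models with guessing and slipping have

$$
F_i(t)=l_i+\frac{u_i-l_i}{1+e^{-t-d_i}},\qquad 0\le l_i<u_i\le1,
$$

and $x_i$ is the discrimination vector of item $i$. Here $\psi_i(t)\to\mp1$ as $t\to\pm\infty$, so (C1) holds. If the discrimination vectors span the ability space, a finite estimate exists for every response pattern. This extends the dichotomous case of [12] to any dimension.

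## 4 Discussion and Future Work

The finiteness of Firth's estimator does not depend on the existence of a penalized likelihood. It comes from the leverage that diverging observations must retain, and this mechanism survives noncanonical links, heavy tails and ordered categories. Median bias reduction has no such general guarantee. When an iteration for it fails to converge, there may be no root to find.

Three questions remain. First, we have not shown that the root is unique in finite samples, or that the usual scoring iteration converges to it. Second, it would be useful to characterize the designs for which (3) is solvable for all data. Theorem 3 concerns the joint equations, and says nothing about the profile version of median bias reduction in [13]. Third, our proofs use linear predictors, and do not cover unknown dispersion or scale effects.

## Supporting Information

### Appendix A. Notation and a Criterion for Roots

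We write $\bar F=1-F$, and use $C$ and $\gamma$ for positive constants that may change between lines. Along a sequence, inequalities are understood to hold for all sufficiently late terms. Let $g(\theta)$ be the smallest gap, with $g=\infty$ and $\Theta=\mathbb R^p$ in the binomial case.

**Lemma 1.** *Let $G:\Theta\to\mathbb R^p$ be continuous, and suppose that:*

*(i) for each $\theta^\circ\in\Theta$, $(\theta^\circ-\theta)^\top G(\theta)\to+\infty$ as $g(\theta)\to0$ with $\theta$ bounded;*

*(ii) every sequence in $\Theta$ with $\|\theta\|\to\infty$ has a subsequence along which $(P\theta)^\top G(\theta)<0$, for some fixed orthogonal projection $P$.*

*Then the zeros of $G$ form a nonempty compact subset of $\Theta$.*

*Proof.* Let $S$ be the set of $\theta\in\Theta$ such that $G(\theta)=t\theta$ for some $t\ge0$. On $S$ we have $(P\theta)^\top G(\theta)=t\|P\theta\|^2\ge0$, so $S$ is bounded by (ii).

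Fix $\theta^\circ\in\Theta$, and choose $r$ larger than $\|\theta^\circ\|$ and than the norm of every point of $S$. By (i), there is $\gamma\in(0,g(\theta^\circ))$ such that $(\theta^\circ-\theta)^\top G(\theta)>0$ whenever $\|\theta\|\le r$ and $g(\theta)\le\gamma$. The set $K=\{\|\theta\|\le r,\ g(\theta)\ge\gamma\}$ is compact and convex, and contains $\theta^\circ$.

By Brouwer's theorem, the map sending $\theta$ to the nearest point of $K$ to $\theta+G(\theta)$ has a fixed point $\widehat\theta$. It satisfies $(\varphi-\widehat\theta)^\top G(\widehat\theta)\le0$ for all $\varphi\in K$. Taking $\varphi=\theta^\circ$ gives $g(\widehat\theta)>\gamma$. Near $\widehat\theta$, the set $K$ therefore coincides with the ball of radius $r$. Hence $G(\widehat\theta)=t\widehat\theta$ with $t\ge0$, and $t=0$ if $\|\widehat\theta\|<r$. Thus $\widehat\theta\in S$, so $\|\widehat\theta\|<r$ and $G(\widehat\theta)=0$.

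Every zero lies in $K$, which gives compactness. $\square$

### Appendix B. Binomial Responses

**Lemma 2.** *If $b\ne0$ and $x_i^\top b=0$ for all $i\notin D$, then $\sum_{i\in D}h_i\ge1$.*

*Proof.* By the Cauchy–Schwarz inequality, $w_i(x_i^\top b)^2\le h_i\,b^\top\mathcal Ib$. Summing over $D$ gives $b^\top\mathcal Ib\le(\sum_Dh_i)\,b^\top\mathcal Ib$. $\square$

#### B.1 Proof of Theorem 1

Only condition (ii) of Lemma 1 needs checking. Let $\|\theta\|\to\infty$. Pass to a subsequence along which each $\eta_i$ is bounded or tends to $+\infty$ or $-\infty$, and let $D$ index the diverging ones. Let $V$ be the span of the $x_i$ with $i\notin D$, and let $b$ be the orthogonal projection of $\theta$ onto $V^\perp$.

The vector $\theta-b\in V$ has bounded inner products with a spanning set of $V$, so it is bounded. Thus $b_i=x_i^\top b$ is zero for $i\notin D$, and $b_i/\eta_i\to1$ for $i\in D$. Lemma 2 gives $\sum_Dh_i\ge1$.

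By (C1), $f_i$ is monotone far enough into each tail. It is also integrable, so $tf_i(t)\to0$ as $|t|\to\infty$. The $i$th term of $b^\top U$ is at most $m_ib_if_i/F_i\to0$ if $\eta_i\to\infty$, and at most $m_i|b_i|f_i/(1-F_i)\to0$ if $\eta_i\to-\infty$. Finally, (C1) gives $b_i\psi_i\le-\gamma$ for $i\in D$. Hence

$$
b^\top(U+A)\le o(1)-\frac\gamma2\sum_{i\in D}h_i\le o(1)-\frac\gamma2<0.\qquad\square
$$

#### B.2 Proof of Corollary 1

Since $\psi$ is nonincreasing and $f$ is integrable, $t\psi(t)\le C-\gamma|t|$. In particular (C1) holds.

*Part 1.* There is $\gamma_0>0$ such that $\max_{i\in B}|\eta_i|\ge\gamma_0\|\theta\|$ whenever $\{x_i:i\in B\}$ is a basis. The $x_i$ with $|\eta_i|<\gamma_0\|\theta\|$ therefore do not span $\mathbb R^p$, and Lemma 2 gives $\sum_ih_i|\eta_i|\ge\gamma_0\|\theta\|$. The functions $tf/F$ and $-tf/\bar F$ are bounded above, and $\sum_ih_i=p$. At a root,

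$$
0=\theta^\top(U+A)\le CN-\tfrac12\gamma\gamma_0\|\theta\|.
$$

*Part 2.* Put $e_i=Y_i/(Nm_i)-F(x_i^\top\theta_0)$ and $\chi=f/(F\bar F)$. Dividing (1) by $N$ gives $G(\theta,e)+N^{-1}A(\theta)=0$, where $A$ does not depend on $N$ and

$$
G(\theta,e)=\sum_im_ix_i\,\chi(\eta_i)\{F(x_i^\top\theta_0)+e_i-F(\eta_i)\}.
$$

At $(\theta_0,0)$, $G$ vanishes and has $\theta$-derivative $-\mathcal I_1$, where $\mathcal I_1$ is the information for $N=1$. By the implicit function theorem, there is $\rho>0$ such that, for small $e$ and large $N$, exactly one root lies within distance $\rho$ of $\theta_0$. This root is a smooth function $\Psi(e,1/N)$.

Both $F$ and $\bar F$ are log-concave, so $G$ is the gradient of a concave function of $\theta$ [3]. For small $e$, it follows that $(\theta-\theta_0)^\top G\le-\gamma\|\theta-\theta_0\|$ when $\|\theta-\theta_0\|=\rho$, and then, by concavity, at all larger distances. Since $\psi$ is nonincreasing,

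$$
(\theta-\theta_0)^\top A\le\tfrac12\sum_ih_i\,x_i^\top(\theta-\theta_0)\,\psi(x_i^\top\theta_0)\le C\|\theta-\theta_0\|.
$$

For large $N$ there is thus no other root. By Hoeffding's inequality, $e$ lies in the required neighborhood of zero except with probability at most $Ce^{-\gamma N}$.

*Part 3.* By Part 1, the exceptional event contributes $O(Ne^{-\gamma N})$ to the expectation. Expand $\Psi$ to third order, with a fourth-order remainder. The third and fourth moments of $e$ are $O(N^{-2})$, so

$$
E(\widehat\theta)-\theta_0=E(\Delta_1)+E(\Delta_2)+O(N^{-2}).
$$

Here, with all functions evaluated at $\theta_0$, $\Delta_1=\mathcal I_1^{-1}\sum_im_i\chi_ie_ix_i$ and

$$
\mathcal I_1\Delta_2=\frac AN+\sum_im_ix_i\Big\{\chi_i'e_i\,x_i^\top\Delta_1-\big(\chi_i'f_i+\tfrac12\chi_if_i'\big)(x_i^\top\Delta_1)^2\Big\}.
$$

Let $v_i=x_i^\top\mathcal I_1^{-1}x_i$. Then $E(\Delta_1)=0$, $E(e_i\,x_i^\top\Delta_1)=f_iv_i/N$ and $E\{(x_i^\top\Delta_1)^2\}=v_i/N$. Since $m_i\chi_if_i'v_i=h_i\psi_i$, we obtain $E(\Delta_2)=0$, which is Firth's cancellation [4]. $\square$

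### Appendix C. Ordinal Responses

We verify the two conditions of Lemma 1 for $G=U+A+R$. When a single observation is under discussion we omit $i$, and write $f_j=f(\eta_j)$, and similarly for $F_j$, $\bar F_j$ and $\psi_j$. We set $f_0=f_k=0$. Recall that

$$
\mathcal I=\sum_{i,s}m_i\pi_{is}\,\nabla\log\pi_{is}\,(\nabla\log\pi_{is})^\top,\qquad \nabla\pi_s=f_sz_s-f_{s-1}z_{s-1}.
$$

This matrix is positive definite because the $z_{ij}$ span $\mathbb R^p$. Define

$$
\rho_j=f_j\sqrt{mv_j},\qquad w_j=\frac{mf_j^2}{F_j\bar F_j},\qquad h_j=w_jv_j=\frac{\rho_j^2}{F_j\bar F_j},\qquad \bar\psi_s=\frac{f_s-f_{s-1}}{\pi_s}.
$$

Then $c_j=\rho_j^2\psi_j/(2f_j)$, and $\bar\psi_s$ is the mean of $\psi$ under $f$ conditioned on the interval $(\eta_{s-1},\eta_s)$.

#### C.1 Preliminary Bounds

**Lemma 3.** *We have $h_j\le1$ for $1\le j\le q$, and $|\rho_s-\rho_{s-1}|\le\sqrt{\pi_s}$ for $2\le s\le q$.*

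*Proof.* Draw one category from $\pi$, and let $S$ be a set of categories with total probability $\pi_S$. The covariance between its indicator and $u^\top\nabla\log\pi$ is $u^\top\nabla\pi_S$. The variance of $u^\top\nabla\log\pi$ is at most $u^\top\mathcal Iu/m$. Applying the Cauchy–Schwarz inequality and maximizing over $u$ gives

$$
m\,(\nabla\pi_S)^\top\mathcal I^{-1}\nabla\pi_S\le\pi_S(1-\pi_S).
$$

For the first claim take $S=\{1,\dots,j\}$. For the second take $S=\{s\}$ and use the triangle inequality in the norm defined by $\mathcal I^{-1}$. $\square$

**Lemma 4.** *Under (C2), $t\psi(t)\le-1$ for large $t$, and as $t\to\infty$,*

$$
\frac{\bar F|\psi|}f\to\kappa,\qquad \frac{t^2f^2}{\bar F}\to0,\qquad \int_t^\infty x^2\psi(x)^2f(x)\,dx\le C\,\frac{t^2f(t)^2}{\bar F(t)}.
$$

*In a light tail, $\kappa=1$ and $\psi\le-\gamma$ eventually. In a polynomial tail, $\kappa=(1+\nu)/\nu$ and $tf/\bar F\to\nu$.*

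*Proof.* In a light tail $\psi$ is eventually nonincreasing, so integrability of $f$ gives $\psi\le-\gamma$. Differentiation gives

$$
(f/|\psi|)'=-f\{1+o(1)\},\qquad (t^2|\psi|f)'=-t^2\psi^2f\{1+o(1)\}.
$$

Both $f/|\psi|$ and $t^2|\psi|f$ have logarithmic derivative $-|\psi|\{1+o(1)\}$, so both tend to zero. Integrating shows that $\bar F\sim f/|\psi|$, and that the integral is asymptotic to $t^2|\psi|f\sim t^2f^2/\bar F$.

In a polynomial tail, $(tf)'=-\nu f\{1+o(1)\}$. Hence $tf\to0$ and $tf\sim\nu\bar F$. The claims follow because $t|\psi|\to1+\nu$. $\square$

#### C.2 Behavior When a Gap Closes

**Lemma 5.** *Under the assumptions of Theorem 2, condition (i) of Lemma 1 holds.*

*Proof.* Let $\theta$ range over a bounded subset of $\Theta$. All thresholds then lie in a compact interval, on which $f$ is bounded above and away from zero and $\psi/f$ is Lipschitz. Put $T_{is}=(\theta^\circ-\theta)^\top\nabla\log\pi_{is}$. For the end categories, $T_{is}$ and $c_{is}-c_{i,s-1}$ are bounded.

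For an interior category with gap $g_s$, the ratio $\pi_s/g_s$ is bounded above and away from zero, and

$$
\nabla\log\pi_s=\frac{f_s}{\pi_s}a_s+\bar\psi_sz_{s-1}.
$$

Since $a_s^\top\theta^\circ>0$, this gives $\gamma/g_s-C\le T_s\le C/g_s$. By Lemma 3, $|c_s-c_{s-1}|\le C\sqrt{g_s}$.

By (C3), some cell with $y_{is}>0$ has gap at most $Cg(\theta)$. Writing $g=g(\theta)$, we obtain

$$
(\theta^\circ-\theta)^\top U\ge\gamma/g-C,\qquad |(\theta^\circ-\theta)^\top A|\le Cg^{-1/2}.
$$

Moreover, $(\theta^\circ-\theta)^\top\mathcal I(\theta^\circ-\theta)=\sum m_i\pi_{is}T_{is}^2\le C/g$. The Cauchy–Schwarz inequality then gives $|(\theta^\circ-\theta)^\top R|\le Cg^{-1/2}$. The score term dominates as $g\to0$. $\square$

#### C.3 Behavior at Infinity

**Lemma 6.** *Under the assumptions of Theorem 2, condition (ii) of Lemma 1 holds.*

*Proof. Step 1: the test direction.* Let $\|\theta\|\to\infty$ in $\Theta$. Pass to a subsequence along which each threshold and each gap is bounded or tends to $+\infty$ or $-\infty$. Let $V$ be the span of the $z_{ij}$ with bounded thresholds and the $a_{is}$ with bounded gaps. Let $b$ be the orthogonal projection of $\theta$ onto $V^\perp$.

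As in B.1, $\theta-b$ is bounded. With $b_j=z_j^\top b$, we have:

- $b_j=\eta_j+O(1)$ for $1\le j\le q$;
- $b_j=0$ if $\eta_j$ is bounded;
- $b_s=b_{s-1}$ if the gap of category $s$ is bounded.

Set $b_0=b_k=0$ and $D_s=b^\top\nabla\log\pi_s=(b_sf_s-b_{s-1}f_{s-1})/\pi_s$. Then

$$
b^\top U=\sum_{i,s}y_{is}D_{is},\qquad b^\top A=\sum_i\sum_{j=1}^qc_{ij}(D_{ij}-D_{i,j+1}),\qquad b^\top\mathcal Ib=\sum_{i,s}m_i\pi_{is}D_{is}^2. \tag{C.1}
$$

For each observation, the indices $j\in\{1,\dots,q\}$ with $\eta_j\to\infty$ form its *right block*, and those with $\eta_j\to-\infty$ its *left block*. The smallest index of a right block and the largest index of a left block are called *leading*. Let $\mathcal L$ be the set of leading pairs $(i,j)$. Category $s$ is *right* if $s-1$ is in the right block, *left* if $s$ is in the left block, and *central* otherwise.

Replacing $F(t)$ by $1-F(-t)$, negating the thresholds and reversing the categories exchanges left and right. It preserves (C2) and each term of (C.1). We therefore treat only right blocks in detail. In such a block, Lemmas 3 and 4 give

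$$
c_j=-\{\kappa/2+o(1)\}h_j,\qquad 0\le h_j\le1. \tag{C.2}
$$

*Step 2: central categories.* If neither endpoint of a central category is a leading threshold, then $D_s=0$. Otherwise $\pi_s$ is bounded away from zero, and only leading thresholds contribute to the numerator of $D_s$. In both cases

$$
D_s^2\le C\sum_{j\text{ leading}}b_j^2f_j^2\le C\sum_{j\text{ leading}}w_jb_j^2\to0, \tag{C.3}
$$

by Lemma 4. A bounded threshold has bounded $c_j$ and lies between two central categories. It thus contributes $o(1)$ to $b^\top A$.

*Step 3: leading thresholds retain leverage.* Consider a right block with leading index $l$. For $s>l$, write

$$
D_s=b_{s-1}\bar\psi_s+e_s,\qquad e_s=(b_s-b_{s-1})f_s/\pi_s. \tag{C.4}
$$

The term $e_s$ vanishes if $s=k$ or if the gap $g_s$ is bounded. Otherwise $b_s-b_{s-1}\sim g_s$. Since $f$ decreases in the tail, $\pi_s\ge g_sf_s$, so $0\le e_s\le2$.

On the interval of category $s$ we have $0<b_{s-1}\le2x$ and $x|\psi(x)|\ge1$. Jensen's inequality and Lemma 4 now give

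$$
\sum_{s>l}\pi_sD_s^2\le C\int_{\eta_l}^\infty x^2\psi^2f\,dx\le Cw_lb_l^2.
$$

Together with (C.3), this shows that

$$
b^\top\mathcal Ib\le C\sum_{\mathcal L}w_{ij}b_{ij}^2\to0. \tag{C.5}
$$

By the Cauchy–Schwarz inequality, $w_{ij}b_{ij}^2\le h_{ij}\,b^\top\mathcal Ib$. Since $b\ne0$, we conclude that

$$
\sum_{\mathcal L}h_{ij}\ge\gamma>0. \tag{C.6}
$$

In the next two steps we show, for each right block, that $D_s\le0$ for all $s>l$, and that

$$
\sum_{j=l}^qc_j(D_j-D_{j+1})\le-\tfrac12h_l+o(1). \tag{C.7}
$$

*Step 4: a light tail.* Here $\psi\le-\gamma$, so $\pi_s\ge f_s(e^{\gamma g_s}-1)/\gamma$ for $l<s\le q$. Hence $e_s\to0$ for every $s>l$.

The numbers $\bar\psi_s$ are negative and nonincreasing in $s$. The numbers $b_{s-1}$ are positive and nondecreasing. So $b_{s-1}\bar\psi_s$ is nonincreasing in $s$ and at most $-\gamma b_l$. By (C.4), $D_s\to-\infty$ for $s>l$, and $D_j-D_{j+1}\ge o(1)$ for $j>l$.

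By (C.2), each term of (C.7) with $j>l$ is at most $o(1)$. Category $l$ is central, so $D_l-D_{l+1}\to\infty$. The term with $j=l$ is therefore at most $-h_l$.

*Step 5: a polynomial tail.* First let $l<s\le q$ have a bounded gap. By (C.4), $D_s\to-(1+\nu)$. Since $f/\bar F\to0$, we have $\pi_s/\bar F_{s-1}\to0$ and $\bar F_s/\bar F_{s-1}\to1$. Lemma 3 gives $\sqrt{h_s}-\sqrt{h_{s-1}}\to0$, and (C.2) then gives $c_s-c_{s-1}\to0$.

Next let $s>l$ have a diverging gap, or let $s=k$. Then

$$
D_s=\frac1{\pi_s}\int_{\eta_{s-1}}^{\eta_s}\{1+x\psi(x)\}f(x)\,dx+O\Big(\frac{f_{s-1}}{\pi_s}\Big),
$$

because $(xf)'=(1+x\psi)f$, $b_j-\eta_j=O(1)$ and $f_s\le f_{s-1}$. As $\psi\to0$, we have $\pi_s\ge\{H+o(1)\}f_{s-1}$ for every fixed $H$. The remainder thus vanishes, and $D_s\to-\nu$.

In both cases $D_s\le0$ and $(c_s-c_{s-1})(D_s+\nu)\to0$. Summing by parts, with $c_k=0$ and $D_l\to0$, gives

$$
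\sum_{j=l}^qc_j(D_j-D_{j+1})=c_lD_l+\sum_{s=l+1}^k(c_s-c_{s-1})D_s=\nu c_l+o(1)=-\frac{1+\nu}2h_l+o(1).
$$

This proves (C.7).

*Step 6: conclusion.* Central categories have $D_s\to0$ and all others have $D_s\le0$, so $b^\top U\le o(1)$. By (C.5) and the bound on $R$, $b^\top R\to0$. By Step 2, (C.6) and (C.7), $b^\top A\le-\gamma/2+o(1)$. Hence $b^\top(U+A+R)<0$. $\square$

Theorem 2 follows from Lemmas 1, 5 and 6.

### Appendix D. Proof of Theorem 3

*Reduction to one expression.* Put $m=4\ell+1$, $\varepsilon=1/L$ and $a=2+\varepsilon\in(2,3]$. Index the four groups and the four coefficients by $0,\dots,3$. The design matrix $X$ is square, and direct inversion gives

$$
\theta_0=\eta_0,\qquad \theta_1=\frac L{3L+1}\,(a\eta_1-\eta_2-\eta_3-\varepsilon\eta_0),
$$

and symmetrically for $\theta_2$ and $\theta_3$. With $B=X^{-1}$, we have $h_i=1$ and $\xi_{ji}=B_{ji}/w_i$. For fixed $j$, the $\tilde h_{ji}$ are proportional to $B_{ji}^2/w_i$ and sum to one.

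The intercept equation in (3) reduces to $\tfrac76(1-2\mu_0)=0$. Any solution thus has $\mu_0=1/2$ and $w_0=1/2$. Group 0 then enters the other equations only through the normalization of $\tilde h_{ji}$.

For $i=1,2,3$, put $t_i=e^{\eta_i}$ and

$$
M_i=\frac1{\mu_i(1-\mu_i)}=2+t_i+\frac1{t_i},\qquad \tau_i=(1-2\mu_i)M_i=\frac1{t_i}-t_i,
$$

$$
r_i=\big(L-m\mu_i+\tfrac12-\mu_i\big)M_i=(2\ell+1)\Big(1+\frac1{t_i}\Big)+\big(\ell+\tfrac12\big)\tau_i.
$$

By symmetry, assume that $t_1\le t_2$ and $t_1\le t_3$. Up to a positive constant factor, the left side of (3) for $j=1$ is

$$
E=ar_1-r_2-r_3-\tfrac13\big(a\tilde h_1\tau_1-\tilde h_2\tau_2-\tilde h_3\tau_3\big),
$$

where $(\tilde h_0,\tilde h_1,\tilde h_2,\tilde h_3)$ is the probability vector proportional to $(2m\varepsilon^2,\,a^2M_1,\,M_2,\,M_3)$. We show that $E>0$.

For $i=2,3$ let $\delta_i=\tau_1-\tau_i\ge0$, and put $\Delta=\delta_2+\delta_3$ and $H=\tilde h_2+\tilde h_3$. Since $r_1-r_i\ge\delta_i/2$ and $\tilde h_i\le1$,

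$$
E\ge\varepsilon r_1+\frac\Delta6-\frac{\tau_1}3\,(a\tilde h_1-H). \tag{D.1}
$$

*The case $\tau_1\ge0$.* As $1/t_1\ge\tau_1$, we have $r_1\ge1+(L+\tfrac12)\tau_1$. Also $a\tilde h_1-H\le3$. Therefore (D.1) gives

$$
E\ge\varepsilon+\frac{\varepsilon\tau_1}2+\frac\Delta6.
$$

*The case $\tau_1=-T<0$.* Here $T\le M_1$ and

$$
\varepsilon r_1\ge\varepsilon-\frac T3\Big(1+\frac\varepsilon2\Big),\qquad a\tilde h_1-H=a-(a+1)H-a\tilde h_0.
$$

Since $m\varepsilon\le4/3$ and $a\ge2$, we have $Ta\tilde h_0/3\le2m\varepsilon^2/(3a)\le4\varepsilon/9$.

Next, $t_i\ge t_1$ implies $M_i\le M_1+\delta_i$ for $i=2,3$. With $x=\Delta/M_1$, concavity gives

$$
H\le\frac{2+x}{a^2+2+x}\le\frac2{a^2+2}+\frac{a^2x}{(a^2+2)^2}.
$$

We use two polynomial identities:

$$
a^3-2-(1+\varepsilon)(a^2+2)=2\varepsilon+\varepsilon^2,\qquad (a^2+2)^2-3a^2(a+1)=(a-2)^2(a^2+a+1).
$$

Both right sides are nonnegative, so

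$$
a-(a+1)H\ge\frac{a^3-2}{a^2+2}-\frac{a^2(a+1)}{(a^2+2)^2}\,x\ge1+\varepsilon-\frac x3.
$$

Substituting in (D.1) and using $Tx\le\Delta$ yields

$$
E\ge\frac{5\varepsilon}9+\frac{\varepsilon T}6+\frac\Delta{18}.
$$

*Conclusion.* We have $M_i\le4+|\tau_i|\le4+|\tau_1|+\Delta$. In both cases, therefore,

$$
E\ge\frac\varepsilon{18}\max(M_1,M_2,M_3)>0. \tag{D.2}
$$

Hence (3) has no solution.

Finally, perturb the covariates of groups 1–3. Row 0 of $B$ is unchanged, so any solution still has $\mu_0=1/2$. The entries of the other rows are nonzero and change continuously. For given $(\eta_1,\eta_2,\eta_3)$, each corresponding $\tilde h_{ji}$ thus changes by a factor that tends to one, uniformly in $(\eta_1,\eta_2,\eta_3)$, as the perturbation shrinks. Since $|r_i|$ and $|\tau_i|$ are at most $CM_i$, the expression $E$ changes by $o(1)\max_iM_i$. By (D.2), the equation indexed by the smallest of $\eta_1,\eta_2,\eta_3$ still fails. $\square$
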